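\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\x}{{\bf x}}
\newcommand{\edge}[1]{\overset{#1}{\text{ --- }}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}

\title{Positivity, bounds and fibres of denominator vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

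\begin{document}

\begin{abstract}
We show that in every Laurent phenomenon algebra and every totally sign-skew-symmetric cluster algebra, non-initial cluster variables have nonnegative denominator vectors, and only finitely many cluster monomials share a denominator vector. In the skew-symmetric case we sharpen positivity to two-sided bounds. We also prove the denominator conjecture for skew-symmetrizable cluster algebras of rank three, and show that in rank four it fails even for two variables of one cluster.
\end{abstract}

\maketitle

\section{Introduction}

In a cluster algebra of rank $n$, every cluster variable $z$ is a Laurent polynomial in any chosen cluster $\x_{t_0}$ \cite{FZ1}. The exponents in its denominator form the {\em denominator vector}, or {\em $d$-vector}, $d^{t_0}(z)\in\mathbb Z^n$. The same definition applies to the Laurent phenomenon algebras (LP algebras) of Lam and Pylyavskyy \cite{LP}, whose exchange polynomials are arbitrary irreducible polynomials, with no condition on signs. For cluster algebras, Fomin and Zelevinsky made the following predictions.

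\begin{Conjecture}[{\cite[Conjectures 7.4 and 7.6]{FZ4}}]\label{conj}
\

(i) (Positivity) If $z\notin\x_{t_0}$ is a cluster variable, then $d^{t_0}(z)\in\mathbb N^n$.

(ii) (Denominator conjecture) Distinct cluster monomials have distinct $d$-vectors.
\end{Conjecture}

Cao and Li proved (i) for skew-symmetric cluster algebras \cite{CL1}. In \cite{CL2} they extended it to skew-symmetrizable ones, and showed that $d_k^{t_0}(z)>0$ exactly when $z$ and $x_{k;t_0}$ lie in no common cluster. For other approaches see \cite{LLS,CKQ}. Li and Pan treated the totally sign-skew-symmetric case \cite{LiP}.

Part (ii) holds for acyclic initial seeds \cite{RuS}, and in rank three it holds for single cluster variables \cite{LLS}. It is false in general, by a counterexample of Fei \cite{F}.

Our first theorem extends positivity to all LP algebras. It also shows that the $d$-vectors tend to infinity in $\mathbb N^n$, so that (ii) always holds up to a finite ambiguity. To our knowledge, this last statement is new even for skew-symmetric cluster algebras. As usual, cluster variables and cluster monomials of an LP algebra are taken up to units of the coefficient ring.

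\begin{Theorem}\label{thmA}
Let $\mathcal A$ be an LP algebra or a totally sign-skew-symmetric cluster algebra, and let $\x_{t_0}$ be any of its clusters.

(i) Every cluster variable $z\notin\x_{t_0}$ satisfies $d^{t_0}(z)\in\mathbb N^n\setminus\{0\}$.

(ii) For every ${\bf d}\in\mathbb Z^n$, only finitely many cluster monomials $u$ satisfy $d^{t_0}(u)={\bf d}$.
\end{Theorem}

The proof also gives the linear independence of cluster monomials in every LP algebra (Corollary \ref{corindep}).

In the skew-symmetric setting of \cite{CL1}, positivity can be made quantitative. Derksen, Weyman and Zelevinsky attach to $z$ a representation $M$ of a quiver with potential, and prove $d^{t_0}_k(z)\le\dim M_k$ \cite{DWZ}. The question of equality was studied in \cite{BMR} for acyclic cluster algebras and in \cite{Y} for surfaces. A representation-theoretic interpretation of $d$-vectors is given in \cite{F}. Write $\mathfrak r_k$ for the span of the oriented cycles of positive length based at the vertex $k$.

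\begin{Theorem}\label{thmB}
Let $z\notin\x_{t_0}$ be a cluster variable of a skew-symmetric cluster algebra. Let $M$ be its representation for any nondegenerate potential on the quiver at $t_0$. Then, for every $k$,
$$\dim\{m\in M_k:\mathfrak r_km=0\}\;\le\; d_k^{t_0}(z)\;\le\;\max_{H\subseteq M_k}\,(\dim H-\dim\mathfrak r_kH),$$
where $H$ runs over the subspaces of $M_k$. In particular, $d_k^{t_0}(z)=\dim M_k$ if and only if $\mathfrak r_kM_k=0$.
\end{Theorem}

Since $\mathfrak r_k$ acts nilpotently, the lower bound is positive whenever $M_k\ne0$.

Finally, we determine the ranks in which ``finitely many'' in Theorem \ref{thmA} can be replaced by ``at most one''.

\begin{Theorem}\label{thmC}
(i) The denominator conjecture holds for every skew-symmetrizable cluster algebra of rank $n\le3$ and every initial seed.

(ii) For every $n\ge4$ there is a skew-symmetric cluster algebra of rank $n$ in which two distinct variables of one cluster have the same $d$-vector.
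\end{Theorem}

The failure of the conjecture as such is Fei's result. The purpose of (ii) is to show that the rank in (i) cannot be raised, even for cluster variables.

Section 2 sets up the framework and states the results that we quote. Sections 3, 4 and 5 prove Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}, respectively.

\section{Preliminaries}

Let $R$ be a unique factorization domain, and let $\mathcal F$ be the field of rational functions in $n$ variables over $\Frac R$. Let $\mathbb T_n$ be the $n$-regular tree with its usual edge labels $1,\dots,n$. Suppose that each vertex $t$ carries a free generating set $\x_t=(x_{1;t},\dots,x_{n;t})$ of $\mathcal F$. We call $\x_t$ a {\bf cluster}, its members {\bf cluster variables}, and the products $\x_t^{\bf a}$ with ${\bf a}\in\mathbb N^n$ {\bf cluster monomials}. Put
$$L_t=R[x_{1;t}^{\pm1},\dots,x_{n;t}^{\pm1}],\qquad A_{k;t}=R[x_{i;t}^{\pm1}:i\ne k],\qquad \mathcal U=\bigcap_tL_t .$$
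We write $f\sim g$ if $f/g\in R^\times$, and $[b]_+=\max(b,0)$.

\begin{Definition}
The family $(\x_t)$ is a {\bf coprime Laurent pattern} if the following hold.

(P1) For each edge $t\edge{k}t'$, we have $x_{i;t'}=x_{i;t}$ for $i\neq k$, and $P_{k;t}:=x_{k;t}x_{k;t'}$ is a non-unit of $A_{k;t}$.

(P2) Every cluster variable lies in $\mathcal U$.

(P3) For each path $r\edge{j}t\edge{k}t'$ with $j\ne k$, the elements $x_{j;t}$ and $x_{k;t'}$ are coprime in $L_r$.
\end{Definition}

For $0\ne f\in L_t$, let $\supp_tf\subset\mathbb Z^n$ be the set of exponent vectors occurring in $f$. The {\bf $d$-vector} $d^t(f)$ has entries
$$d_k^t(f)=\max\{-e_k:{\bf e}\in\supp_tf\}.$$
It is additive on products.

An integer matrix $B$ is {\bf totally sign-skew-symmetric} if all matrices obtained from it by mutations are sign-skew-symmetric. Every skew-symmetrizable matrix has this property. The cluster algebra with {\bf principal coefficients} at $t_0$ has $R=\mathbb Z[y_1^{\pm1},\dots,y_n^{\pm1}]$ and
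$$P_{k;t}=\prod_{i=1}^{2n}x_{i;t}^{[b_{ik}^t]_+}+\prod_{i=1}^{2n}x_{i;t}^{[-b_{ik}^t]_+},\qquad x_{n+i;t}:=y_i .$$
Here $\widetilde B_t=(b^t_{ij})$ is obtained by matrix mutation from $\widetilde B_{t_0}=\binom{B}{I_n}$. Its upper half is denoted by $B_t$.

\begin{Proposition}\label{propexamples}
The clusters of an LP algebra form a coprime Laurent pattern. So do the clusters of a totally sign-skew-symmetric cluster algebra with principal coefficients.
\end{Proposition}

\begin{proof}
In an LP algebra, $P_{k;t}$ is the exchange Laurent polynomial $\hat F_k$ of \cite[Section 2]{LP}. It is an irreducible element of $A_{k;t}$, which gives (P1). Its monomial denominator is chosen precisely so that, for each $j\ne k$, the substitution $x_{j;t}=\hat F_j/x_{j;r}$ turns $\hat F_k$ into a Laurent polynomial not divisible by $\hat F_j$. This is (P3). Finally, (P2) is the Laurent phenomenon of \cite[Section 5]{LP}.

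For cluster algebras, (P2) is \cite[Theorem 3.1]{FZ1}. Mutation preserves rank \cite[Lemma 3.2]{BFZ}, so the columns of $\widetilde B_t$ are linearly independent. In particular they are nonzero, and (P1) holds. The Newton polytope in $\mathbb R^{2n}$ of any prime factor of $P_{k;t}$ is a segment parallel to the $k$-th column. Hence $P_{j;t}$ and $P_{k;t}$ are coprime in $L_t$ for $j\ne k$.

A prime of $L_r$ dividing $x_{j;t}$ is, up to a unit, a prime factor $p$ of $P_{j;t}$ in $A_{j;t}$. If $b_{jk}^t=0$, then $P_{k;t}\in A_{j;t}$, and $p\nmid P_{k;t}$ by the above. If $b_{jk}^t\ne0$, then $P_{k;t}$ is congruent modulo $x_{j;t}$ to a unit of $L_r$. This proves (P3).
\end{proof}

We use two facts about coefficients from \cite[Theorem 3.7 and (7.7)]{FZ4}. Their proofs do not involve a symmetrizer. First, if $X(\x,{\bf y})$ is a cluster variable with principal coefficients, then the corresponding variable over a semifield $\mathbb P$ is $X(\x,{\bf y})/X|_{\mathbb P}(1,\dots,1,{\bf y})$. Consequently, cluster monomials that are related by $\sim$ for principal coefficients are equal for every choice of coefficients. Second, $d$-vectors do not depend on the coefficients, and for $t\edge{k}t'$ they satisfy
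\begin{equation}\label{eqrec}
d^{t_0}(x_{k;t})+d^{t_0}(x_{k;t'})=\max\Big(\sum_{i=1}^n[b_{ik}^t]_+d^{t_0}(x_{i;t}),\ \sum_{i=1}^n[-b_{ik}^t]_+d^{t_0}(x_{i;t})\Big),
\end{equation}
with the maximum taken componentwise. It is therefore enough to prove Theorem \ref{thmA} for coprime Laurent patterns, with variables and monomials taken up to $\sim$.

For ${\bf p}\in\mathbb R^n$, the rule $\deg f=\max\{{\bf p}\cdot{\bf e}:{\bf e}\in\supp_tf\}$ extends to a homomorphism $\mathcal F^\times\to\mathbb R$. We call such a homomorphism a {\bf monomial degree} at $t$. It is determined by its values ${\bf p}$ on $\x_t$. For example, $d^t_k$ is a monomial degree at $t$.

\begin{Lemma}\label{lemdeg}
A monomial degree at one vertex is a monomial degree at every vertex. In particular, for all $s,t,l$ and $0\neq f\in\mathcal U$,
\begin{equation}\label{eqtrop}
d_l^s(f)=\max\Big\{\sum_{i=1}^ne_i\,d_l^s(x_{i;t}):{\bf e}\in\supp_tf\Big\}.
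\end{equation}
\end{Lemma}

\begin{proof}
Let $\deg$ be a monomial degree at $t$, and let $t\edge{k}t'$. For $c_a\in\Frac A_{k;t}$, clearing denominators gives $\deg\sum_ac_ax_{k;t}^a=\max_a\deg(c_ax_{k;t}^a)$. Since $x_{k;t'}^a=P_{k;t}^ax_{k;t}^{-a}$, the same identity holds with $x_{k;t'}$ in place of $x_{k;t}$. Taking $c_a\in A_{k;t}=A_{k;t'}$ shows that $\deg$ is a monomial degree at $t'$.
\end{proof}

For Theorem \ref{thmB} we need representations. Let $B$ be skew-symmetric, let $Q$ be the quiver with $[b_{ij}]_+$ arrows $j\to i$, and let $W$ be a nondegenerate potential over $\mathbb C$. For a finite-dimensional module $M$ over the completed Jacobian algebra and a vertex $k$, put
$$M_{\rm in}=\bigoplus_{j\to k}M_j,\qquad M_{\rm out}=\bigoplus_{k\to j}M_j.$$
The arrows at $k$ and the second derivatives of $W$ give maps
$$M_{\rm in}\xrightarrow{\alpha_k}M_k\xrightarrow{\beta_k}M_{\rm out}\xrightarrow{\gamma_k}M_{\rm in},\qquad \gamma_k\beta_k=0,\quad\alpha_k\gamma_k=0.$$
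If $S_k$ is the simple module at $k$, the Jacobian relations give $\Hom(S_k,M)=\ker\beta_k$ and $\Ext^1(S_k,M)=\ker\gamma_k/\im\beta_k$.

\begin{Theorem}[{\cite[Theorems 5.1 and 7.1]{DWZ}}]\label{thmDWZ}
Take principal coefficients at $t_0$, and put $\hat y_j=y_j\prod_{i=1}^nx_{i;t_0}^{b_{ij}}$. To each cluster monomial $u$ there correspond a nilpotent module $M$ and a decoration ${\bf v}\in\mathbb N^n$ such that
$$u=\x_{t_0}^{g(u)}\sum_{\bf e}\chi({\rm Gr}_{\bf e}M)\,\hat{\bf y}^{\bf e},\qquad g_k(u)=\dim\ker\gamma_k-\dim M_k+v_k,$$
and
\begin{equation}\label{eqE}
\dim\End(M)+\sum_ig_i(u)\dim M_i=0 .
\end{equation}
Here ${\rm Gr}_{\bf e}M$ is the variety of submodules with dimension vector ${\bf e}$, and $g(u)$ is the $g$-vector of $u$. If $u$ is a non-initial cluster variable, then ${\bf v}=0$.
\end{Theorem}

The formula for the $g$-vector can be rewritten as
\begin{equation}\label{eqg}
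g_k(u)=\dim\Ext^1(S_k,M)-\dim\Hom(S_k,M)+v_k .
\end{equation}

The next statement is a special case of the enough $g$-pairs property.

\begin{Theorem}[\cite{CL2}]\label{thmgpair}
Let $z$ be a cluster variable of a skew-symmetrizable cluster algebra with principal coefficients at $t_0$, and fix $k$. Then there are a vertex $t$, joined to $t_0$ by a path with no edge labelled $k$, and a cluster monomial $u$ in the variables $x_{i;t}$, $i\ne k$, such that $g_i(u)=g_i(z)$ for all $i\neq k$.
\end{Theorem}

For Theorem \ref{thmC} we use the following part of the main theorem of Lee, Li and Schiffler.

\begin{Theorem}[\cite{LLS}]\label{thmLLS}
Let $B_t$ be a $3\times3$ skew-symmetrizable matrix with connected diagram and with columns ${\bf b}_1,{\bf b}_2,{\bf b}_3$. Take principal coefficients at $t$. Let $z\notin\x_t$ be a cluster variable with $d^t(z)=(d_1,d_2,d_3)$. Then, for some point ${\bf p}$ and some ordering $(i,j,l)$ of $(1,2,3)$, the convex hull of $\supp_tz$ equals the convex hull of
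$${\bf p},\quad{\bf p}+d_i{\bf b}_i,\quad{\bf p}+d_i{\bf b}_i+d_j{\bf b}_j,\quad{\bf p}+d_i{\bf b}_i+d_j{\bf b}_j+d_l{\bf b}_l .$$
\end{Theorem}

\section{The proof of Theorem \ref{thmA}}

Fix a coprime Laurent pattern. We read a negative entry of a $d$-vector as a divisibility in $\mathcal U$, as Cao, Keller and Qin do for full rank upper cluster algebras \cite{CKQ}. Primality of cluster variables in upper LP algebras, which is close to Lemmas \ref{lemcoprime} and \ref{lemirred} below, appears in Daisey's work on linear LP algebras \cite{D}. It also appears in \cite{RT}, under the assumption that all exchange Laurent polynomials are polynomials.

Our first lemma is one of the coprimality statements familiar from the proof of the Laurent phenomenon in \cite{FZ1}. Here we derive it from the axioms.

\begin{Lemma}\label{lemthree}
Let $r\edge{j}t\edge{k}t'\edge{j}r'$ with $j\ne k$. Then $x_{j;t}$ and $x_{j;r'}$ are coprime in $L_r$.
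\end{Lemma}

\begin{proof}
Put $y=x_{j;t}=x_{j;t'}$, $x=x_{k;t}$, $x'=x_{k;t'}$ and $C=R[x_{i;t}^{\pm1}:i\ne j,k]$. The three exchange relations are
$$y\,x_{j;r}=P\in C[x^{\pm1}],\qquad xx'=G\in C[y^{\pm1}],\qquad y\,x_{j;r'}=P'\in C[x'^{\pm1}].$$
A prime of $L_r$ dividing $y$ is, up to a unit, a prime factor $p$ of $P$ in $C[x^{\pm1}]$. Let $w$ be the valuation of $\mathcal F$ defined by the prime $p$ of $L_r$, and put $m=w(y)=\ord_pP>0$. We have $w(P')\ge m$ by (P2), and we must prove equality.

By (P3), $w(x')=w(G)=0$. Since $y=P/x_{j;r}$,
\begin{equation}\label{eqgauss}
w\Big(\sum_ia_iy^i\Big)=\min_i\,(\ord_pa_i+im)\qquad\text{for }a_i\in\Frac C[x^{\pm1}].
\end{equation}
Let $K=\Frac C$. There are two cases.

{\em Case (I): $p\in C$, up to a unit.} By (\ref{eqgauss}), $w(\sum_l\kappa_lx^l)=\min_lw(\kappa_l)$ for $\kappa_l\in K(y)$. Write $P'=\sum_lc_lx'^l=\sum_lc_lG^lx^{-l}$ with $c_l\in C$. Then $w(P')=\min_l\ord_pc_l$, which is the multiplicity $m'$ of $p$ in $P'\in C[x'^{\pm1}]$. Thus $m'\ge m>0$. The same argument for the reversed path gives $m\ge m'$. Hence $w(P')=m$.

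{\em Case (II): $p$ is not associated to an element of $C$.} Then $w$ vanishes on $K^\times$, and $p$ is prime in $K[x^{\pm1}]$. From $w(G)=0$ and (\ref{eqgauss}) we see that $G\in C[y]$, with constant term $G_0\ne0$.

Let $\sigma:K[x'^{\pm1}]\to K[x^{\pm1}]$ be the $K$-algebra isomorphism with $\sigma(x')=G_0/x$. Let $p'$ be the prime of $C[x'^{\pm1}]$ corresponding to $\sigma^{-1}(p)$, and put $m'=\ord_{p'}P'=\ord_p\sigma(P')$. Substituting $x'=G/x$ and expanding in $y$, we get
$$P'=\sigma(P')+yH_1+y^2H_2,\qquad H_1\in K[x^{\pm1}],\quad H_2\in K[x^{\pm1},y,G^{-1}].$$
Both $w(H_1)$ and $w(H_2)$ are nonnegative, so $w(P')\ge m$ forces $m'\ge m>0$. The same argument for the reversed path and the prime $p'$ gives $m\ge m'$. Now (\ref{eqgauss}) yields $w(\sigma(P')+yH_1)=m$, whereas $w(y^2H_2)\ge2m$. Hence $w(P')=m$.
\end{proof}

\begin{Lemma}\label{lemcoprime}
For all vertices $s$ and $t$, the members of $\x_t$ are pairwise coprime in $L_s$.
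\end{Lemma}

\begin{proof}
Let $q$ be a prime of $L_s$, with valuation $w$. Call a vertex $r$ {\em regular} if $w(x_{i;r})=0$ for all $i$. The vertex $s$ is regular. It suffices to show that every vertex is regular or adjacent to a regular vertex, for then $q$ divides at most one member of each cluster.

By (P2), the ring generated by $L_r$ and $L_s$ is a localization of each of them. If $r$ is regular, then $q$ remains prime in this ring. So in that case $w$ is also the valuation of a prime of $L_r$.

We argue by induction on the distance from $s$. Suppose that the claim holds for $t$, and let $t\edge{k}t'$. There is nothing to prove if $t$ or $t'$ is regular. Otherwise $r\edge{j}t$ for some regular $r$ and some $j\ne k$, and $w(x_{j;t})>0$. Let $t'\edge{j}r'$. By (P3) and Lemma \ref{lemthree}, $w(x_{k;t'})=w(x_{j;r'})=0$. The other members of $\x_{r'}$ belong to $\x_r$. Thus $r'$ is regular, and the claim holds for $t'$.
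\end{proof}

The argument for the next lemma is that of Gei\ss, Leclerc and Schr\"oer \cite{GLS}.

\begin{Lemma}\label{lemirred}
If $x_{l;s}=fg$ with $f,g\in\mathcal U$, then $f\in R^\times$ or $g\in R^\times$.
\end{Lemma}

\begin{proof}
Both factors are units of $L_s$. So $f\sim\x_s^{\bf a}$ and $g\sim\x_s^{\bf b}$, where ${\bf a}+{\bf b}$ is the $l$-th standard basis vector. Let $s\edge{i}s'$. By (P1), $x_{i;s}$ is a non-unit of $L_{s'}$, while the other members of $\x_s$ are units. Since $f,g\in L_{s'}$, we get $a_i,b_i\ge0$. This holds for all $i$, so ${\bf a}=0$ or ${\bf b}=0$.
\end{proof}

\begin{Proposition}\label{proppos}
If $z$ is a cluster variable and $z\not\sim x_{k;t}$, then $d_k^t(z)\ge0$.
\end{Proposition}

\begin{proof}
Suppose that $d_k^t(z)<0$. For large $N$ we have
$$z\prod_{i\ne k}x_{i;t}^N\in x_{k;t}\,R[x_{1;t},\dots,x_{n;t}]\subseteq x_{k;t}\,\mathcal U.$$
By Lemma \ref{lemcoprime}, $x_{k;t}$ divides $z$ in every $L_s$. Thus $z/x_{k;t}\in\mathcal U$, and Lemma \ref{lemirred} gives $z\sim x_{k;t}$.
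\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Call a cluster variable $x_{l;s}$ {\em non-initial} if $x_{l;s}\not\sim x_{i;t_0}$ for all $i$. For such a variable, Proposition \ref{proppos} applied at the vertex $s$ gives
\begin{equation}\label{eqweights}
d_l^s(x_{i;t_0})\ge0\qquad\text{for all }i.
\end{equation}

(i) Let $z=x_{l;s}$ be non-initial. Then $d^{t_0}(z)\in\mathbb N^n$ by Proposition \ref{proppos}. Since $d_l^s(z)=-1$, it follows from (\ref{eqtrop}) and (\ref{eqweights}) that every vector in $\supp_{t_0}z$ has a negative entry. Hence $d^{t_0}(z)\ne0$.

(ii) For finite sets $X,Y\subset\mathbb Z^n$, write $X\preceq Y$ if every element of $X$ is componentwise at most some element of $Y$. By Dickson's lemma and Higman's theorem \cite{H}, every infinite sequence of finite subsets of $\mathbb N^n$ has an infinite subsequence that is ascending for $\preceq$.

Suppose that $u_1,u_2,\dots$ are cluster monomials with $d$-vector ${\bf d}$, no two of which are related by $\sim$. Their supports lie in $-{\bf d}+\mathbb N^n$. After passing to a subsequence, we may assume that $\supp_{t_0}u_1\preceq\supp_{t_0}u_j$ for all $j$.

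Write $u_j=\x_s^{\bf a}$, and let $x_{l;s}$ be non-initial with $a_l>0$. By (\ref{eqtrop}) and (\ref{eqweights}),
$$d_l^s(u_1)\le d_l^s(u_j)=-a_l .$$
By Proposition \ref{proppos} and the additivity of $d_l^s$, a variable $z\sim x_{l;s}$ must occur in $u_1$ with exponent at least $a_l$. So the product of the non-initial factors of $u_j$ is, up to $\sim$, one of the finitely many submonomials of $u_1$. Hence there are $i\ne j$ and ${\bf c}\in\mathbb Z^n$ with $u_i\sim\x_{t_0}^{\bf c}u_j$. Comparing $d$-vectors gives ${\bf c}=0$, a contradiction.
\end{proof}

Lam and Pylyavskyy suggested the following statement for LP algebras in the introduction of \cite{LP}. We use the proper Laurent monomial argument of \cite{CLF}. Versions with positivity hypotheses on the coefficients are in \cite{CL0,C}; Lemma \ref{lemdeg} makes such hypotheses unnecessary.

\begin{Corollary}\label{corindep}
In a coprime Laurent pattern, cluster monomials that are pairwise unrelated by $\sim$ are linearly independent over $R$.
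\end{Corollary}

\begin{proof}
Let $\x_{t_0}^{\bf a}$ be one of them, and let $u$ be another. If $u$ has a factor $x_{l;s}$ that is non-initial with respect to $t_0$, then $d_l^s(u)<0$, so $\supp_{t_0}u\cap\mathbb N^n=\emptyset$ by (\ref{eqtrop}) and (\ref{eqweights}). Otherwise $u\sim\x_{t_0}^{\bf b}$ with ${\bf b}\ne{\bf a}$. In both cases ${\bf a}\notin\supp_{t_0}u$. So $\x_{t_0}^{\bf a}$ has coefficient zero in any linear relation.
\end{proof}

\begin{Remark}
The criterion of \cite{CL2} for an entry to be strictly positive does not extend to LP algebras. Take $R=\mathbb Z$ and $n=2$, and let both exchange polynomials be the constant $2$. Mutation at $x_1$ gives $z=2/(x_1x_2)$. This variable shares a cluster with $x_2$, although its $d$-vector is $(1,1)$.
\end{Remark}

\section{The proof of Theorem \ref{thmB}}

Take principal coefficients at $t_0$ and fix $k$. Let $\Lambda$ be the finite-dimensional quotient of the Jacobian algebra by a power of the arrow ideal. We choose the power so large that the finitely many representations used below, and their extensions by simple modules, are $\Lambda$-modules. For a $\Lambda$-module $X$, let $\rho X$ be its largest submodule vanishing at $k$.

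Let $f:I^0\to I^1$ be a map of finite-dimensional injective modules. Its {\bf weight} is the vector of multiplicities of the indecomposable injectives in $I^1$, minus the corresponding vector for $I^0$. We call $f$ {\bf rigid} if $\Hom(\ker f,I^0)\to\Hom(\ker f,I^1)$ is surjective. Part (i) of the next lemma is the standard open orbit argument; see \cite{DF}.

\begin{Lemma}\label{lemrigid}
(i) Over a finite-dimensional $\mathbb C$-algebra, rigid maps of equal weight have isomorphic kernels.

(ii) If $f$ is rigid over $\Lambda$, then $\rho f$ is rigid over $\Lambda/\Lambda e_k\Lambda$. Its kernel is $\rho\ker f$, and its weight is that of $f$ with the $k$-th entry deleted.

(iii) The module of a cluster monomial $u$ is the kernel of a rigid map of weight $g(u)$.
\end{Lemma}

\begin{proof}
(i) After adding identity maps, we may assume that the two maps have the same source $I^0$ and the same target $I^1$. Let $f$ be one of them, and let $\varphi\in\Hom(I^0,I^1)$. By rigidity and the injectivity of $I^0$, there is $a\in\End I^0$ such that $\varphi-fa$ vanishes on $\ker f$. By the injectivity of $I^1$, we have $\varphi-fa=bf$ for some $b\in\End I^1$. So the orbit of $f$ under $\Aut I^0\times\Aut I^1$ is Zariski open in $\Hom(I^0,I^1)$. Two open orbits coincide.

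(ii) The functor $\rho$ is right adjoint to the inclusion of $\Lambda/\Lambda e_k\Lambda$-modules. It kills the indecomposable injective at $k$ and sends the others to the corresponding injectives of the quotient algebra. This gives the kernel and the weight. A map $\rho\ker f\to I^1$ extends to $\ker f$, and then lifts to $I^0$. The lift sends $\rho\ker f$ into $\rho I^0$, so $\rho f$ is rigid.

(iii) Take a minimal injective copresentation of the module $M$ of $u$, and add $v_i$ copies of the $i$-th injective to the target, for each $i$. The weight is $g(u)$ by (\ref{eqg}). The dimension of the cokernel of $\Hom(M,I^0)\to\Hom(M,I^1)$ is the left side of (\ref{eqE}), which is zero.
\end{proof}

\begin{Lemma}\label{lemext}
Let $M$ be the kernel of a rigid map $f:I^0\to I^1$, and suppose that $M_k\ne0$. Then $\Ext^1(S_k,\rho M)\to\Ext^1(S_k,M)$ is surjective.
\end{Lemma}

\begin{proof}
A nonzero class in $\Ext^1(S_k,M)$ is represented by a submodule $M+\mathbb C\xi$ of $I^0$, where $\xi\in I^0_k$ and $f(\xi)$ spans a copy of $S_k$. Since $\mathfrak r_k$ acts nilpotently, there is $0\ne m\in M_k$ with $\mathfrak r_km=0$.

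The module $\Lambda m$ has top $S_k$, so there is a map $\Lambda m\to I^1$ sending $m$ to $f(\xi)$. Extend it to $M$, and lift the extension to $\psi:M\to I^0$ by rigidity. Then $\xi'=\psi(m)$ is congruent to $\xi$ modulo $M$. The submodule $(\rad\Lambda)\xi'$ lies in $M$, and its component at $k$ is $\psi(\mathfrak r_km)=0$. So it lies in $\rho M$. Thus $\rho M+\mathbb C\xi'$ is an extension of $S_k$ by $\rho M$ that induces the given class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
{\em The lower bound.} If $M_k=0$, the bound follows from Theorem \ref{thmA}. Assume that $M_k\ne0$. Take $u$ as in Theorem \ref{thmgpair}, and let $U$ be its module. No mutation in direction $k$ is used to obtain $u$, so $u$ does not involve $y_k$, and $U_k=0$. Lemma \ref{lemrigid} now gives $U=\rho U\cong\rho M$.

The submodules of $M$ vanishing at $k$ are exactly the submodules of $\rho M$. By Theorem \ref{thmDWZ}, the terms of $z$ not involving $y_k$ therefore add up to $\x_{t_0}^{g(z)-g(u)}u$. Moreover $d_k^{t_0}(u)\ge0$ by Proposition \ref{proppos}. Using (\ref{eqg}), we obtain
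\begin{align*}
d_k^{t_0}(z)&\ge g_k(u)-g_k(z)\\
&\ge\dim\Ext^1(S_k,\rho M)-\dim\Ext^1(S_k,M)+\dim\Hom(S_k,M).
\end{align*}
By Lemma \ref{lemext}, the sequence
$$0\to\Hom(S_k,M)\to\Hom(S_k,M/\rho M)\to\Ext^1(S_k,\rho M)\to\Ext^1(S_k,M)\to0$$
is exact. Hence $d_k^{t_0}(z)\ge\dim\Hom(S_k,M/\rho M)$. An element $m\in M_k$ lies in the socle of $M/\rho M$ if and only if $(\rad\Lambda)m$ vanishes at $k$, that is, $\mathfrak r_km=0$. This proves the lower bound.

{\em The upper bound.} We refine the estimate in \cite[Section 5]{DWZ}. Each term of $z$ comes from the dimension vector of some submodule $N\subseteq M$. The exponent of $x_{k;t_0}$ in that term is $-\delta$, where
\begin{align*}
\delta&=\dim M_k-\dim\ker\gamma_k+\dim N_{\rm out}-\dim N_{\rm in}\\
&=\dim M_k-\dim\frac{\ker\gamma_k}{\ker\gamma_k\cap N_{\rm out}}-\dim\frac{N_{\rm in}}{\gamma_kN_{\rm out}} .
\end{align*}
Put $H=\beta_k^{-1}(N_{\rm out})$. The map $\beta_k$ embeds $M_k/H$ in the first quotient, and $\alpha_k$ maps the second quotient onto $\alpha_kN_{\rm in}$. Hence $\delta\le\dim H-\dim\alpha_kN_{\rm in}$. The first arrow of any cycle at $k$ sends $H$ into $N$, so $\mathfrak r_kH\subseteq\alpha_kN_{\rm in}$. Therefore $\delta\le\dim H-\dim\mathfrak r_kH$.

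Finally, if $\mathfrak r_kM_k=0$, then both bounds equal $\dim M_k$. Otherwise the upper bound is smaller than $\dim M_k$.
\end{proof}

\section{The proof of Theorem \ref{thmC}}

We begin with (i). If $n\le2$, or if $n=3$ and the diagram is disconnected, then every seed is acyclic and the statement is proved in \cite{RuS}. So let $n=3$, and assume that the diagram is connected. This property is preserved by mutation.

The idea is to transport a linear relation among $d$-vectors continuously from one initial seed to the next, until it contradicts positivity. We first note that the initial-seed recursion studied by Reading and Stella \cite{RS} holds in rank three.

\begin{Lemma}\label{leminitial}
For every cluster variable $z$ and every edge $t\edge{k}t'$, we have $d_i^{t'}(z)=d_i^t(z)$ for $i\ne k$, and
$$d_k^t(z)+d_k^{t'}(z)=h(d^t(z)),\qquad\text{where}\quad h({\bf q})=\max\Big(\sum_i[b_{ki}^t]_+q_i,\ \sum_i[-b_{ki}^t]_+q_i\Big).$$
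\end{Lemma}

\begin{proof}
Take principal coefficients at $t$. Formula (\ref{eqtrop}) with $s=t'$ gives the first assertion. It also shows that $d_k^{t'}(z)$ is the largest exponent of $x_{k;t}$ in $z$. Thus $d_k^t(z)+d_k^{t'}(z)$ is the width of $\supp_tz$ in the $k$-th coordinate.

If $z\in\x_t$, both sides of the formula vanish. Otherwise we apply Theorem \ref{thmLLS}. Since $b_{kk}^t=0$, the width is the diameter of $\{0,a,a+b\}$, where $a$ and $b$ are the two numbers $b_{ki}^td_i^t(z)$ with $i\ne k$. This diameter is $\max([a]_++[b]_+,[-a]_++[-b]_+)$. It equals $h(d^t(z))$ because $d^t(z)\in\mathbb N^3$.
\end{proof}

Fix an edge $t\edge{k}t'$, and let $\varepsilon_k$ be the $k$-th standard basis vector. For $\lambda\in[0,1]$ and a cluster variable $z$, put
$$D_\lambda(z)=d^t(z)-\lambda\,h(d^t(z))\,\varepsilon_k .$$
Then $D_0(z)=d^t(z)$, and $D_1(z)$ is $d^{t'}(z)$ with the sign of its $k$-th entry changed.

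\begin{Lemma}\label{lemconvex}
For all $s$, $l$ and $\lambda\in[0,1]$, there is a convex, positively homogeneous function $\varphi:\mathbb R^3\to\mathbb R$ such that $\varphi(D_\lambda(z))=d_l^s(z)$ for every cluster variable $z$.
\end{Lemma}

\begin{proof}
Consider a pattern with principal coefficients whose exchange matrices are the transposes $B_r^{\top}$, $r\in\mathbb T_3$. Denote its cluster variables by $\xi_{i;r}$. For ${\bf q}\in\mathbb R^3$, let $\deg_{\bf q}$ be the monomial degree of this pattern with $\deg_{\bf q}\xi_{i;t}=q_i$. The exchange polynomial $P=\xi_{k;t}\xi_{k;t'}$ has $\deg_{\bf q}P=h({\bf q})$.

By Lemmas \ref{lemdeg} and \ref{leminitial}, the numbers $\deg_{\bf q}\xi_{i;r}$ and the numbers $d_i^r(z)$ obey the same recursion along every edge of $\mathbb T_3$. Hence $\deg_{d^t(z)}\xi_{l;s}=d_l^s(z)$. Define
$$\varphi({\bf q})=\deg_{{\bf q}+\lambda h({\bf q})\varepsilon_k}\xi_{l;s}.$$
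Since $h$ does not depend on $q_k$, we have $\varphi(D_\lambda(z))=d_l^s(z)$.

Write $\xi_{l;s}=\sum_ac_a\xi_{k;t}^a=\sum_ac_aP^a\xi_{k;t'}^{-a}$, with each $c_a$ nonzero and free of $\xi_{k;t}$. By the Laurent phenomenon at $t$ and $t'$, both $c_a$ and $c_aP^a$ are Laurent polynomials in the $\xi_{i;t}$ with $i\ne k$. Their degrees are therefore maxima of linear functions of ${\bf q}$. So
$$\varphi({\bf q})=\max_a\big(aq_k+(1-\lambda)\deg_{\bf q}c_a+\lambda\deg_{\bf q}(c_aP^a)\big)$$
is convex and positively homogeneous.
\end{proof}

\begin{Lemma}\label{lemvertex}
Suppose that $\sum_la_lD_\lambda(x_{l;s})=b\,D_\lambda(z)$ with real $a_l,b\ge0$, and that the cluster variable $z$ differs from every $x_{l;s}$ with $a_l>0$. Then all the $a_l$ and $b$ are zero.
\end{Lemma}

\begin{proof}
Suppose that $a_l>0$, and apply the function $\varphi$ of Lemma \ref{lemconvex}. Its value on the left side is at most $-a_l<0$, by convexity and homogeneity. Its value on the right side is $b\,d_l^s(z)\ge0$, by Theorem \ref{thmA}. This is impossible, so all $a_l$ vanish. Also $D_\lambda(z)\ne0$, since the function $\varphi$ belonging to $z$ itself takes the value $-1$ there. Hence $b=0$.
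\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
(i) Suppose that two distinct cluster monomials have the same $d$-vector at $t_0$. Cancelling common factors gives a nontrivial linear relation among the $d$-vectors of distinct cluster variables. The variables with positive coefficients lie in one cluster, and so do those with negative coefficients.

Choose a real relation of this kind with minimal support. It has at most four terms. Indeed, the relations among five or more vectors of $\mathbb R^3$ form a space of dimension at least two, so one could remove a term without reversing any sign. By Lemma \ref{lemvertex} with $t=t_0$ and $\lambda=0$, each sign occurs at least twice.

Thus there are four distinct cluster variables, with $z_1,z_2$ in a cluster $\x_s$ and $z_3,z_4$ in another cluster, such that the following holds for $t=t_0$:
\begin{equation}\label{eqcross}
a_1d^t(z_1)+a_2d^t(z_2)=a_3d^t(z_3)+a_4d^t(z_4)\quad\text{for some }{\bf a}\in\mathbb R_{>0}^4 .
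\end{equation}

We claim that (\ref{eqcross}) passes from $t$ to any neighbour $t'$. Let $Z_\lambda\subseteq\mathbb R^4$ be the kernel of the $3\times4$ matrix
$$\big(D_\lambda(z_1),\ D_\lambda(z_2),\ -D_\lambda(z_3),\ -D_\lambda(z_4)\big).$$
Let $\Omega$ be the set of $\lambda\in[0,1]$ for which $Z_\lambda$ contains a nonzero nonnegative vector. Then $0\in\Omega$, and $\Omega$ is closed by compactness of the standard simplex.

Let $\lambda\in\Omega$. By Lemma \ref{lemvertex}, every nonzero nonnegative vector in $Z_\lambda$ is strictly positive. This forces $\dim Z_\lambda=1$, since a plane through a positive vector meets the boundary of the orthant away from the origin. So the matrix has rank three, and its kernel varies continuously near $\lambda$. Hence $\Omega$ is open in $[0,1]$. It follows that $1\in\Omega$, which proves the claim.

Consequently (\ref{eqcross}) holds for $t=s$. Let $z_1=x_{l;s}$. The $l$-th entry of the left side is $-a_1<0$, while that of the right side is nonnegative by Theorem \ref{thmA}. This contradiction proves (i).

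(ii) It suffices to treat $n=4$, since one can append zero rows and columns. Take trivial coefficients and
$$B=\begin{pmatrix}0&2&-5&0\\-2&0&8&-1\\5&-8&0&1\\0&1&-1&0\end{pmatrix}.$$
Mutate successively in directions $1,2,3,4,2,1$, and call the new variables $z_1,\dots,z_6$. Each row below shows the direction, the matrix before the mutation, the exchange relation, and the $d$-vector of the new variable, computed from (\ref{eqrec}).
$$\begin{array}{c|l|l|l}
k&(b_{12},b_{13},b_{14},b_{23},b_{24},b_{34})&\text{exchange relation}&d\text{-vector}\\\hline
1&(2,-5,0,8,-1,1)&x_1z_1=x_2^2+x_3^5&(1,0,0,0)\\
2&(-2,5,0,-2,-1,1)&x_2z_2=z_1^2+x_3^2x_4&(2,1,0,0)\\
3&(2,1,-2,2,1,1)&x_3z_3=z_1z_2^2+x_4&(5,2,1,0)\\
4&(2,-1,-1,-2,3,-1)&x_4z_4=z_2^3+z_1z_3&(6,3,1,1)\\
2&(-1,-1,1,1,-3,1)&z_2z_5=z_4^3+z_1z_3&(16,8,3,3)\\
1&(1,-1,-2,-1,3,-2)&z_1z_6=z_3z_4^2+z_5&(16,8,3,3)
\end{array}$$
The last step is $\max\big((17,8,3,2),(16,8,3,3)\big)-(1,0,0,0)=(16,8,3,3)$. The final cluster is $(z_6,z_5,z_3,z_4)$. So $z_5$ and $z_6$ are distinct variables of one cluster with the same $d$-vector.
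\end{proof}

\begin{Remark}
In this example the $N+1$ cluster monomials $z_5^az_6^{N-a}$, $0\le a\le N$, share a $d$-vector. So the finite sets in Theorem \ref{thmA} (ii) can be arbitrarily large within a single cluster algebra of rank four.
\end{Remark}

\end{document}
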